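# From Stein identities to the whole Cramér range

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the logarithm of $P(W>x)/(1-\Phi(x))$ from both sides when $W$ satisfies a Stein identity whose kernel may be signed and unbounded. The estimate of order $\delta(1+x)^3$, which Chen, Fang and Shao proved for $x\le\delta^{-1/3}$, is shown to hold for $x\le c/\delta$ under fewer hypotheses. Kernels with semi-exponential tails give Linnik's zones. For exchangeable pairs, three $L^p$ norms suffice. We also find the exact accuracy with which the moment generating function corrects the normal tail, and show that Cramér's full expansion does not follow from a Stein identity. Applications are given to the combinatorial central limit theorem, local dependence and Wiener chaos.

## 1. Introduction

Let $\Phi$ and $\phi$ be the standard normal distribution function and density, and put $\bar\Phi=1-\Phi$. For a random variable $W$, write
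$$L(x)=\log\frac{P(W>x)}{\bar\Phi(x)}.$$
If $W$ is a standardized sum of $n$ i.i.d. variables with a finite exponential moment, the theorem of Cramér (1938) gives
$$|L(x)|\le C(1+x)^3/\sqrt n,\qquad 0\le x\le c\sqrt n; \tag{1.1}$$
see Petrov (1975), Chapter 8. Both the order and the range are optimal. The part $x\le n^{1/6}$ is the familiar relative error bound $O(1+x^3)/\sqrt n$, and for it an exponential moment of $|X_1|^{1/2}$ is essentially enough (Linnik, 1961).

Chen, Fang and Shao (2013) carried this part of (1.1) over to variables satisfying a Stein identity with a positive kernel of bounded support. They suggested that the support might be allowed to be unbounded. Zhang (2023) treated unbounded exchangeable pairs, assuming bounds under exponential tilting. Liu and Zhang (2023) treated signed unbounded kernels, with two further error terms for the fluctuation of the kernel. Fang and Koike (2023) replaced exponential moments by $L^p$ norms, at the cost of a logarithmic factor. See also Liu, Shao and Xu (2026) for bounded pairs. In the standard scaling, these results bound the tail from below only for $x=O(n^{1/6})$.

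Longer ranges have required more structure. The cumulant method (Saulis and Statulevičius, 1991) needs bounds on all cumulants, and Raič (2007) works with decomposable sums. Fang, Luo and Shao (2020) obtained a skewness correction for bounded local statistics. Liu, Liu and Lu (2026) assume a Stein identity of order $m$ with bounded kernels and obtain a cumulant expansion for $x=O(n^{(m-1)/(2m+2)})$.

Here we show that the first-order identity alone gives all of (1.1), without boundedness, without positivity and without a logarithmic loss. The proof does not tilt the measure. It turns the identity into a differential inequality for a regularized tail, and this yields a local bound on the increments of $L$. Tail comparisons through a Stein kernel appear in Nourdin and Viens (2009) and Eden and Viens (2010). Our weights are a variant of the truncated exponentials of Liu and Zhang (2023), and one step uses a recursive concentration argument in the manner of Chen and Shao (2004).

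Section 2 describes the identities. The general results are stated in Section 3 and applied in Section 4. Section 5 contains three lemmas, and Section 6 the proofs. Throughout, $c$ and $C$ are positive constants, absolute unless stated otherwise, and $E[Y;A]=E[Y\mathbf 1_A]$.

## 2. Stein identities

Let $W$ and $R$ be integrable random variables. Let $\hat\mu$ be a random signed measure with $E|\hat\mu|(\mathbb R)<\infty$. We assume that
$$E[Wf(W)]=E\int f'(W+u)\,\hat\mu(du)+E[Rf(W)] \tag{2.1}$$
for every bounded $f$ with a bounded continuous derivative. Put $D=\hat\mu(\mathbb R)$ and
$$F(y)=E\int\bigl|\mathbf 1(W+u>y)-\mathbf 1(W>y)\bigr|\,|\hat\mu|(du).$$
Thus $F(y)$ is the expected mass that the kernel carries across the level $y$. We write $\mathrm{Dir}(v)$ for the unit mass at $v$, and $\mathrm{Unif}(v)$ for the uniform law on the segment joining $0$ and $v$.

A zero-bias coupling $W^*$ (Goldstein and Reinert, 1997) gives (2.1) with $\hat\mu=\mathrm{Dir}(W^*-W)$ and $R=0$. A Stein kernel, that is, a variable $\tau$ with $E[Wf(W)]=E[\tau f'(W)]$, gives $\hat\mu=\tau\,\mathrm{Dir}(0)$, $R=0$ and $F=0$.

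For exchangeable pairs (Stein, 1986) we use the general form in Zhang (2023). Let $(X,X')$ be exchangeable, $W=w(X)$, $W'=w(X')$ and $\Delta=W-W'$. Let $\zeta$ be an antisymmetric function of $(X,X')$ with $E|\zeta|(1+|\Delta|)<\infty$ and
$$E(\zeta\mid W)=\lambda\bigl(W-E(R\mid W)\bigr) \tag{2.2}$$
for some $\lambda>0$. The classical choice is $\zeta=\Delta$. Since $2E[\zeta f(W)]=E[\zeta(f(W)-f(W'))]$, identity (2.1) holds with $\hat\mu=D\,\mathrm{Unif}(-\Delta)$ and $D=\zeta\Delta/(2\lambda)$. The symmetry argument of Shao and Zhang (2019) gives
$$F(y)\le\frac1{2\lambda}E\bigl[|\zeta|\Delta\{\mathbf 1(W>y)-\mathbf 1(W'>y)\}\bigr]=\frac1\lambda E\bigl[|\zeta|\Delta;\,W>y\bigr]. \tag{2.3}$$

Signed kernels allow one more construction. If $Y$ is centered and independent of $W''$, then $Y\,\mathrm{Dir}(W''-W)$ can be added to $\hat\mu$ without affecting (2.1). We shall use this to make $D=1$.

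## 3. Cramér-type theorems in the whole range

Fix $b\ge1$, and let $\bar w=\max(-b,\min(w,b))$. Define
$$\rho_y(w)=e^{-3b(\bar y-\bar w)_+},\qquad S(y)=E\rho_y(W),\qquad \omega(s)=e^{3b\min(s_+,\,2b)}.$$
The function $S$ is a smoothed majorant of the tail of $W$. It is nonincreasing, equals $1$ on $(-\infty,-b]$ and is constant on $[b,\infty)$. Moreover,
$$S(y)\ge P(W>y),\qquad S(y)\ge e^{-6b^2},\qquad S(y-s)\le\omega(s)S(y). \tag{3.1}$$

**Theorem 3.1.** *Assume (2.1). Let $b\ge1$ and $0<\varepsilon\le c$. Suppose that for all real $y$,*
$$|E[D-1;\,W>y]|\le\varepsilon S(y), \tag{3.2}$$
$$|E[R;\,W>y]|\le\varepsilon b\,S(y), \tag{3.3}$$
$$F(y)\le\varepsilon S(y)+E\,k(y-W), \tag{3.4}$$
*where $k\ge0$ is a deterministic function with $\int k(s)\omega(s)\,ds\le\varepsilon/b$. Then $\sup_y|P(W>y)-\bar\Phi(y)|\le C\varepsilon b$, and for all $x,y\in[-b,b]$,*
$$|L(x)|\le C\varepsilon b^2,\qquad |L(y)-L(x)|\le C\varepsilon(1+b|y-x|). \tag{3.5}$$

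**Remark 3.1.** Typically $b=1+x$ and $\varepsilon\asymp b/\sqrt n$. Only $\varepsilon$ has to be small, not $\varepsilon b^2$, and this is why the range reaches $c\sqrt n$. The conditions require no exponential moment of $W$ and no quantitative bound on the mass of $|\hat\mu|$. They differ in form from those of Zhang (2023) and Liu and Zhang (2023), and we do not claim a formal implication.

The next theorem assumes conditional bounds of the type used by Chen, Fang and Shao.

**Theorem 3.2.** *Assume (2.1). Suppose that for some $\delta>0$, $\theta\ge1$, $0\le\alpha<1$ and $0<\gamma\le1$,*
$$|E(D\mid W)-1|\le\delta(1+|W|), \tag{3.6}$$
$$|E(R\mid W)|\le\min\{\delta(1+W^2),\ 1+\alpha|W|\}, \tag{3.7}$$
$$E\Bigl(\int e^{(|u|/\delta)^\gamma}|\hat\mu|(du)\Bigm|W\Bigr)\le\theta+\delta|W|. \tag{3.8}$$
*Then Theorem 3.1 applies with $\varepsilon=C\theta\delta b$ whenever*
$$1\le b\le c\min\{(\theta\delta)^{-1},\ \delta^{-\gamma/(2-\gamma)}\}. \tag{3.9}$$
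*In particular, $|L(x)|\le C\theta\delta(1+x)^3$ if $b=1+x$ satisfies (3.9). Here $c$ and $C$ depend only on $\alpha$ and $\gamma$.*

**Corollary 3.1.** *Let $\hat\mu$ be positive and supported in $[-\delta_0,\delta_0]$, and let $|E(D\mid W)-1|\le\delta_1(1+|W|)$. Suppose that either*

- *$|E(R\mid W)|\le\delta_2(1+|W|)$, or*
- *$|E(R\mid W)|\le\delta_2(1+W^2)$ and $\delta_2|W|\le\alpha<1$.*

*Put $\bar\delta=\delta_0+\delta_1+\delta_2$. Then*
$$|L(x)|\le C\bar\delta(1+x)^3\qquad\text{for }1\le1+x\le c/\bar\delta.$$
*The constants depend on $\alpha$ in the second case and are absolute in the first.*

Indeed, we may assume $\bar\delta\le1/2$. Then (3.6)–(3.8) hold with $\delta=2\bar\delta$, $\theta=3$ and $\gamma=1$, and with $\alpha=1/2$ in the first case.

Theorem 3.1 of Chen, Fang and Shao (2013) assumes in addition that $E(D\mid W)\le\theta$. Its error carries a factor $\theta^3$, and its range is $x\le\theta^{-1}\max(\delta_0,\delta_1,\delta_2)^{-1/3}$.

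**Remark 3.2.** For fixed $\theta$, the order and the range in Theorem 3.2 are optimal.

Let $N$ be Poisson with mean $\delta^{-2}$ and $W=\delta(N-\delta^{-2})$, so that $\hat\mu=\mathrm{Unif}(\delta)$. Cramér's theorem gives $L(x)\sim\delta x^3/6$ for $1\ll x\ll1/\delta$, while $P(-W>1/\delta)=0$.

For $\gamma<1$, let $W$ be a standardized compound Poisson variable with jumps $\delta Y$, where $P(Y>t)=e^{-2t^\gamma}$. Its zero-bias kernel is deterministic and satisfies (3.8) with $\theta=\theta(\gamma)$. One jump larger than $x+4$, together with Chebyshev's inequality for the smaller jumps, gives $P(W>x)\ge c_\gamma\exp\{-2((x+4)/\delta)^\gamma\}$. Hence $L(x)\ge x^2/4$ when $x$ is a large multiple of $\delta^{-\gamma/(2-\gamma)}$, although $\delta x^3=o(x^2)$ there.

By Hölder's inequality and (3.1), with $p=b^2$,
$$|E[Y;\,W>y]|\le\|E(Y\mid W)\|_p\,S(y)^{1-1/p}\le e^6\|E(Y\mid W)\|_p\,S(y).$$
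Combining this with (2.3) and taking $k=0$ in Theorem 3.1, we obtain the following.

**Corollary 3.2.** *Assume (2.2), and for $p\ge1$ put*
$$\varepsilon_p=\Bigl\|1-\frac{E(\zeta\Delta\mid W)}{2\lambda}\Bigr\|_p+\frac{\|E(|\zeta|\Delta\mid W)\|_p}{\lambda}+\frac{\|E(R\mid W)\|_p}{\sqrt p}.$$
*If $\varepsilon_p\le c$, then $|L(x)|\le Cp\,\varepsilon_p$ for $|x|\le\sqrt p$. If $W$ has a Stein kernel $\tau$, the same holds with $\varepsilon_p=\|\tau-1\|_p$.*

For $p=1$, the uniform bound in Theorem 3.1 is the Berry–Esseen bound of Shao and Zhang (2019), up to a constant. So the same three terms, measured in $L^p$ with $p\asymp1+x^2$, control the relative error at $x$.

Put $\psi(t)=\log Ee^{tW}$ and $\psi^*(x)=\sup_t\{tx-\psi(t)\}$. For i.i.d. sums, Cramér's expansion says more than (1.1):
$$L(x)=x^2/2-\psi^*(x)+O(\delta(1+x)),\qquad\delta=n^{-1/2}. \tag{3.10}$$
One would like (3.10) to follow from a Stein identity. The last two results of this section show that it does not, and give its correct replacement.

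**Theorem 3.3.** *Assume the hypotheses of Theorem 3.2 with $\gamma=1$. Then, for $1\le1+x\le c/\delta$,*
$$\bigl|L(x)-\{\psi(x)-x^2/2\}\bigr|\le C\{\delta(1+x)^2+\delta^2(1+x)^4\},$$
*where $c$ and $C$ depend only on $\alpha$ and $\theta$.*

Thus $P(W>x)\sim\bar\Phi(x)e^{-x^2/2}Ee^{xW}$ for $x=o(\delta^{-1/2})$. The error in this range has the same order as in the skewness correction of Fang, Luo and Shao (2020).

**Proposition 3.1.** *For $40\le x\le1/\delta$, there is a $W$ with a Stein kernel $\tau$ such that $|\tau-1|\le\min(1,\delta|W|)$ and*
$$\psi(x)-x^2/2-L(x)\ \ge\ x^2/2-\psi^*(x)-L(x)\ \ge\ (\delta x^2+\delta^2x^4)/64.$$

This $W$ satisfies all the hypotheses of Chen, Fang and Shao. Hence Theorem 3.3 is sharp, and some further assumption, such as the higher-order identity of Liu, Liu and Lu (2026), is needed for (3.10).

## 4. Applications

### 4.1. Combinatorial central limit theorem

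Let $X_{ij}$, $1\le i,j\le n$, be independent, with $n\ge2$. Suppose that every row and column of $(EX_{ij})$ sums to zero. Let $\pi$ be an independent uniform permutation, let $W=\sum_iX_{i\pi(i)}$, and assume $EW^2=1$. With $K=612$, put
$$\Gamma(b)=\frac1n\sum_{i,j}E\Bigl[|X_{ij}|^3e^{Kb\min(|X_{ij}|,\,b)}\Bigr].$$

**Proposition 4.1.** *If $b\ge1$ and $b\Gamma(b)\le c$, then Theorem 3.1 applies with $\varepsilon=Cb\Gamma(b)$. In particular, $|L(x)|\le Cb^3\Gamma(b)$ for $|x|\le b$.*

For $b=1$ this contains, up to the constant, the Berry–Esseen bounds of Bolthausen (1984) and Chen and Fang (2015). Next, suppose that
$$n^{-2}\sum_{i,j}E\exp\{(\sqrt n|X_{ij}|/a)^\gamma\}\le2$$
for some $a>0$ and $0<\gamma\le1$. Since $\min(u,b)\le u^\gamma b^{1-\gamma}$, we get
$$|L(x)|\le C(1+x)^3/\sqrt n,\qquad1\le1+x\le c\,n^{\gamma/(4-2\gamma)},$$
with constants depending on $a$ and $\gamma$. This is Cramér's range for $\gamma=1$ and Linnik's range $n^{1/6}$ for $\gamma=1/2$. Sums of independent variables are the special case in which $X_{ij}$ is centered and its law depends only on $i$.

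Frolov (2019) obtained asymptotics without a rate under Bernstein-type conditions. Liu and Zhang (2023) reached $x\le cn^{1/6}$ when every entry has an exponential moment. Let $\Lambda=\sqrt n\max_{i,j}\|X_{ij}\|_{\psi_1}^2$, where $\|\cdot\|_{\psi_1}$ is the exponential Orlicz norm. Fang and Koike (2023) obtained the error $(1+x)(1+|\log\Lambda|+x^2)\Lambda$ for $x\le\Lambda^{-1/3}$. By the Cauchy–Schwarz inequality and (6.6) below, $\Gamma(b)\le C\Lambda$ for $b\le c/\Lambda$. So Proposition 4.1 removes the logarithm and extends the range to $c/\Lambda$.

### 4.2. Local dependence

Let $W=\sum_{i=1}^nX_i$, with $EX_i=0$, $|X_i|\le a$ and $EW^2=1$. Suppose there are sets $i\in A_i\subset B_i$ with $|B_i|\le d$ such that $X_i$ is independent of $(X_j)_{j\notin A_i}$, and $(X_j)_{j\in A_i}$ is independent of $(X_j)_{j\notin B_i}$.

**Proposition 4.2.** *We have $|L(x)|\le Cnd^2a^3(1+x)^3$ for $1\le1+x\le c/(nd^2a^3)$.*

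*Proof.* Let $Y_i=\sum_{j\in A_i}X_j$ and $Z_i=\sum_{j\in B_i}X_j$. Then (2.1) holds with $R=0$ and
$$\hat\mu=\sum_i\bigl\{X_iY_i\,\mathrm{Unif}(-Y_i)+(E[X_iY_i]-X_iY_i)\,\mathrm{Dir}(-Z_i)\bigr\}.$$
Here $D=EW^2=1$. Apply Theorem 3.2 with $\gamma=1$, $\delta=da$ and $\theta=3e\,nda^2$. ∎

### 4.3. Wiener chaos

**Proposition 4.3.** *Let $W$ belong to the Wiener chaos of order $q\ge2$, with $EW^2=1$, and put $\kappa_4=EW^4-3$. If $x\ge0$ and $(1+x)^{2q-2}\sqrt{\kappa_4}\le c_q$, then*
$$|L(x)|\le C_q(1+x)^{2q}\sqrt{\kappa_4}.$$

*Proof.* By Nourdin and Peccati (2012), Section 5.2, $W$ has a Stein kernel $\tau$ that lies in the sum of the chaoses of order at most $2q-2$ and satisfies $\|\tau-1\|_2^2\le\kappa_4/3$. Hypercontractivity gives $\|\tau-1\|_p\le C_qp^{q-1}\sqrt{\kappa_4}$. Apply Corollary 3.2 with $p=(1+x)^2$. ∎

The corresponding bound of Fang and Koike (2023) is $C_q(1+x)(1+|\log\kappa_4|+x^2)^{q-1/2}\sqrt{\kappa_4}$, for $x\le\kappa_4^{-1/(4q)}$.

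## 5. Preliminary lemmas

Write
$$G(y)=P(W>y),\qquad A(y)=E[W;\,W>y],\qquad r(y)=E[R;\,W>y],$$
$$H(y)=E\int\mathbf 1(W+u>y)\,\hat\mu(du),\qquad\eta=H-G.$$
All these functions are bounded, and
$$|\eta(y)|\le|E[D-1;\,W>y]|+F(y). \tag{5.1}$$

**Lemma 5.1.** *Under (2.1), $EW=ER$, and $H$ is Lipschitz with $H'=r-A$ almost everywhere. Moreover, (2.1) holds for every Lipschitz $f$ with integrable derivative, for any bounded Borel version of $f'$.*

*Proof.* The choice $f=1$ gives $EW=ER$. Let $\nu$ be the finite signed measure $E\int\mathbf 1(W+u\in\cdot)\,\hat\mu(du)$. For continuous $g$ of compact support, take $f(w)=\int_{-\infty}^wg$ in (2.1). Fubini's theorem gives $\int g(A-r)\,dy=\int g\,d\nu$. So $\nu$ has the bounded density $A-r$, and $H(y)=\nu((y,\infty))$. The same computation, read backwards with $g=f'$, proves the last assertion. ∎

Let $h=\phi/\bar\Phi$ be the normal hazard rate. We use the standard bounds $h(y)\le1+y_+$ and $h(|y|)\ge(1+|y|)/3$. The next lemma is the key estimate.

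**Lemma 5.2.** *Let $\eta^*(y)=\sup_{s\ge y}|\eta(s)|$ and $r^*(y)=\sup_{s\ge y}|r(s)|$. For all real $y$,*
$$|A(y)-h(y)H(y)|\le(1+2|y|)\,\eta^*(y)+r^*(y), \tag{5.2}$$
$$|H(y)-\bar\Phi(y)|\le C\Bigl(\|\eta\|_\infty+\frac{\|r\|_\infty}{1+|y|}\Bigr). \tag{5.3}$$

*Proof.* Let $M(y)=1/h(y)=\int_0^\infty e^{-ys-s^2/2}\,ds$. Then $M'=yM-1<0$ and $M''=M+yM'>0$, and both $M$ and $M'$ vanish at $+\infty$.

Put $G_1(y)=E(W-y)_+$, so that $G_1'=-G$ and $A=yG+G_1$. For $V=MG_1+M'H$, Lemma 5.1 gives, almost everywhere,
$$V'=M'G_1-MG+M''H+M'(r-yG-G_1)=M''\eta+M'r.$$
Since $V(+\infty)=0$, it follows that $|V|\le|M'|\eta^*+Mr^*$. Also $MA-H=V-yM\eta$, and $|M'|/M=h-y\le1+|y|$. Dividing by $M$ proves (5.2).

This argument used only the boundedness of $H$ and $r$ and the relation $H'=r-A$. It therefore applies to $-W$, with $1-H(-y)$ and $r(-y)-EW$ in place of $H(y)$ and $r(y)$. Note that $|EW|=|ER|\le\|r\|_\infty$. We obtain, whenever $y$ is not an atom of $W$,
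$$|A(y)-EW-h(-y)(1-H(y))|\le(1+2|y|)\|\eta\|_\infty+2\|r\|_\infty.$$
Combine this with (5.2) and the identity
$$h(y)H(y)-h(-y)(1-H(y))=\{h(y)+h(-y)\}\{H(y)-\bar\Phi(y)\}.$$
This gives (5.3) off the atoms, and hence everywhere by continuity. ∎

The last lemma concerns Section 4.1. Let $I$ and $J$ be independent uniform indices, independent of the array, and put $\xi=|X_{IJ}|$. Let $\kappa=10^{-4}$. Choose $t$ with $P(\xi>t)\le\kappa\le P(\xi\ge t)$, and define $t_i$ and $s_j$ in the same way from $|X_{iJ}|$ and $|X_{Ij}|$. For sets $\mathcal I$ and $\mathcal J$ of equal size, let $W^{\mathcal I,\mathcal J}$ be the combinatorial sum of the array with the rows in $\mathcal I$ and the columns in $\mathcal J$ deleted.

**Lemma 5.3.** *Let $n\ge8$ and $|\mathcal I|=|\mathcal J|\le4$. Put $T=4t+\sum_{i\in\mathcal I}t_i+\sum_{j\in\mathcal J}s_j$. For all $y$ and all $v\ge0$,*
$$P(|W^{\mathcal I,\mathcal J}-y|\le v)\le256\,P(|W-y|\le v+T)+85e^{-n}.$$

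*Proof.* We restore one row $i\in\mathcal I$ and one column $j\in\mathcal J$ at a time. Let $\sigma$ be the uniform bijection between the $m\ge n/2$ remaining rows and columns. Choose $l$ uniformly among these rows and $i$. If $l=i$, match $i$ with $j$. Otherwise match $i$ with $\sigma(l)$ and $l$ with $j$. The enlarged bijection is uniform. When $l\ne i$, the sum changes by $X_{i\sigma(l)}+X_{lj}-X_{l\sigma(l)}$.

Let $m_0=\lceil m/2\rceil\ge n/4$. Let $\Omega$ be the event that fewer than $m_0$ of the entries used by $\sigma$ exceed $t$ in absolute value. A union bound over sets of $m_0$ rows gives
$$P(\Omega^c)\le\frac{(\kappa n^2)^{m_0}}{m_0!\,m(m-1)\cdots(m-m_0+1)}\le(16e^2\kappa)^{m_0}\le e^{-n}.$$
Condition on $\sigma$ and the entries it uses. On $\Omega$, the sum changes by at most $t+t_i+s_j$ with conditional probability at least $m/(2m+2)-4\kappa\ge1/4$. Hence
$$P(|W^{\mathcal I,\mathcal J}-y|\le v)\le4P\bigl(|W^{\mathcal I\setminus i,\,\mathcal J\setminus j}-y|\le v+t+t_i+s_j\bigr)+e^{-n}.$$
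Iterating at most four times proves the lemma. ∎

## 6. Proofs of results

### 6.1. Proof of Theorem 3.1

Put $N=\sup_y|\eta(y)|/S(y)$, which is finite by (3.1). Since $S$ is nonincreasing, $\eta^*\le NS$ and $r^*\le\varepsilon bS$. Also $|EW|\le\varepsilon b$. By (5.2),
$$|A(y)-h(y)H(y)|\le(3N+\varepsilon)\,bS(y),\qquad|y|\le b. \tag{6.1}$$

*Step 1: a Lipschitz bound for $H$.* On $[-b,b]$ we have $h\le2b$ and $|H|\le(1+N)S$. So (6.1) gives $|A|\le5b(1+N)S$ there. This extends to all $y$, because $0\le A(y)\le A(b)$ for $y>b$ and $EW\le A(y)\le A(-b)$ for $y<-b$. Thus, almost everywhere,
$$|H'|\le\Theta S,\qquad\text{where }\Theta=6b(1+N).$$

*Step 2: $N\le C\varepsilon$.* Let $\ell=16\varepsilon/b$. Since $G=H-\eta$, for every $z$,
$$P(z<W\le z+\ell)\le(\ell\Theta+2N)S(z).$$
By Fubini's theorem and (3.1),
$$\frac1\ell\int_z^{z+\ell}Ek(v-W)\,dv=\frac1\ell\int k(s)\,P(z-s<W\le z-s+\ell)\,ds\le\Bigl(\Theta+\frac{2N}\ell\Bigr)\frac\varepsilon b\,S(z).$$
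With (5.1), (3.2) and (3.4), this yields
$$\frac1\ell\int_z^{z+\ell}|\eta(v)|\,dv\le\Bigl(2\varepsilon+\frac{\varepsilon\Theta}b+\frac N8\Bigr)S(z).$$

Because $G$ is monotone, $G(y)$ lies between the averages of $G$ over $[y-\ell,y]$ and over $[y,y+\ell]$. The averages of $H$ over these intervals differ from $H(y)$ by at most $\ell\Theta S(y-\ell)$. For small $\varepsilon$ we have $S(y-\ell)\le e^{48\varepsilon}S(y)\le2S(y)$. Therefore
$$N\le2\Bigl(\ell\Theta+2\varepsilon+\frac{\varepsilon\Theta}b+\frac N8\Bigr)=204\varepsilon(1+N)+4\varepsilon+\frac N4.$$
For $\varepsilon\le1/816$, this gives $N\le416\varepsilon$.

Now (5.3) gives the uniform bound $|G-\bar\Phi|\le C\varepsilon b$, and also
$$|H(-b)-\bar\Phi(-b)|\le C\varepsilon. \tag{6.2}$$
From (6.1) and Lemma 5.1,
$$|H'+hH|\le C\varepsilon bS\qquad\text{a.e. on }[-b,b]. \tag{6.3}$$

*Step 3: $H\ge S/4$ on $[-b,b]$.* Differentiating $S(y)=Ee^{-3b(y-\bar W)_+}$ gives $S'=-3b(S-G)$ almost everywhere on $(-b,b)$. The ratio $q=H/S$ is Lipschitz, and $G/S\le q+N$. Almost everywhere on the set where $1/8\le q\le1/4$, (6.3) gives
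$$q'\ge-2bq-C\varepsilon b+3bq(1-q-N)\ge b\{q(1-3q)-C\varepsilon\}\ge b\Bigl(\frac1{16}-C\varepsilon\Bigr)>0.$$
By (6.2), $q(-b)=H(-b)>1/4$. So $q$ cannot fall below $1/4$ on $[-b,b]$.

*Step 4: conclusion.* By Step 3 and (6.3), on $[-b,b]$,
$$\Bigl|\Bigl(\log\frac H{\bar\Phi}\Bigr)'\Bigr|=\Bigl|\frac{H'}H+h\Bigr|\le C\varepsilon b\quad\text{a.e.},\qquad\Bigl|\frac GH-1\Bigr|\le4N\le C\varepsilon.$$
This proves the second bound in (3.5). By (6.2), $|L(-b)|\le C\varepsilon$, and the first bound follows. ∎

### 6.2. Proof of Theorem 3.2

For small $c$, condition (3.9) gives $\delta b\le1$ and $12b^{2-\gamma}\delta^\gamma\le1$. Hence
$$\omega(|u|)\le\exp\{\tfrac12(|u|/\delta)^\gamma\}. \tag{6.4}$$
Fix $y$, and write $\rho=\rho_y$ and $S=S(y)$. Let $w_m$ be $w$ truncated to $[-m,m]$, and take $f(w)=w_m\rho(w)$. The derivative $\rho'$ vanishes outside $[-b,b]$ and is at most $3b\rho$. Therefore
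$$|f'(w+u)|\le4b^2\rho(w+u)\le4b^2\omega(|u|)\rho(w).$$
By Lemma 5.1, (3.7), (3.8) and (6.4),
$$E[|WW_m|\rho(W)]\le4b^2E[(\theta+\delta|W|)\rho(W)]+E[(1+\alpha|W|)|W_m|\rho(W)].$$
Move the term containing $\alpha$ to the left and let $m\to\infty$. This gives
$$(1-\alpha)E[W^2\rho(W)]\le4\theta b^2S+5bE[|W|\rho(W)]<\infty.$$
By the Cauchy–Schwarz inequality,
$$E[W^2\rho(W)]\le C\theta b^2S,\qquad E[|W|\rho(W)]\le C\theta bS. \tag{6.5}$$
Since $\mathbf 1(w>y)\le\rho(w)$, conditions (3.2) and (3.3) follow from (3.6) and (3.7), with $\varepsilon=C\theta\delta b$.

A shift by $u$ can cross the level $y$ only if $|u|\ge|y-W|$. So (3.8) gives
$$F(y)\le E\bigl[(\theta+\delta|W|)e^{-(|y-W|/\delta)^\gamma}\bigr].$$
By (6.4), $e^{-(|y-w|/\delta)^\gamma}\le1/\omega(y-w)\le\rho(w)$. Hence
$$F(y)\le Ek(y-W)+\delta E[|W|\rho(W)],\qquad k(s)=\theta e^{-(|s|/\delta)^\gamma}.$$
Finally, $\int k\omega\le C\theta\delta$ by (6.4). Together with (6.5), this proves (3.4). ∎

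### 6.3. Proof of Theorem 3.3

Constants here depend on $\alpha$ and $\theta$. We first bound $\psi$ by a differential inequality, as in Chatterjee (2007).

Let $0\le t\le(1-\alpha)/(2\delta)$, $f(w)=e^{t\min(w,m)}$ and $g(t)=Ef(W)$, where $m>0$. By Lemma 5.1, (3.7) and (3.8),
$$E[Wf(W)]\le(1+t\theta)g(t)+\tfrac{1+\alpha}2E[|W|f(W)].$$
We have $E[|W|f(W)]\le E[Wf(W)]+2E|W|$. Also $E|W|\le C$, by (6.5) with $b=1$ and $y=-1$. Hence
$$g'(t)\le E[Wf(W)]\le C(1+t)(g(t)+1).$$
Integrating and letting $m\to\infty$ gives $Ee^{tW}\le Ce^{Ct^2}$.

Let $B=c_1/\delta$ and $1+x\le c_2B$, where $c_1$ and then $c_2\le1/2$ are chosen small. Put $\beta=\delta(1+x)^2$. The case $x=0$ is contained in Theorem 3.2, so assume $x>0$.

For $0\le y\le B$, apply (3.5) with $b=\max(1+x,y)$ and $\varepsilon=C\delta b$. For $y\le0$, the uniform bound with $b=1$ gives $|L(y)-L(0)|\le C\delta$. Together these show that, for all $y\le B$ and $T=|y_+-x|$,
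$$|L(y)-L(x)|\le\Xi(T):=C\beta(1+T)+\min(C\delta T^3,\,T^2/8).$$
Here we used $\delta T\le c_1$.

Let $Y$ have density $xe^{xy-x^2/2}\bar\Phi(y)$. Then $Y$ is distributed as $x+Z-\mathcal E/x$, where $Z$ is standard normal and $\mathcal E$ is an independent standard exponential variable. From $Ee^{xW}=\int xe^{xy}G(y)\,dy$ we get
$$e^{\psi(x)-x^2/2-L(x)}=J_1+J_2,$$
where
$$J_1=E[e^{L(Y)-L(x)};\,Y\le B],\qquad0\le J_2\le e^{-L(x)}E[e^{xW};\,W>B].$$

Now let $T=|Y_+-x|$. We have $P(Y>x+s)\le\bar\Phi(s)$. For $s\le x$, Chernoff's bound with parameter $s/2$ gives $P(Y<x-s)\le2e^{-3s^2/8}$. Thus $P(T>s)\le3e^{-3s^2/8}$ for all $s\ge0$. Since $\Xi\le C\beta(1+T)^3$ and $\Xi\le C(1+\beta^2)+T^2/4$,
$$J_1\le1+E[\Xi e^\Xi]\le1+C\beta e^{C\beta^2}.$$
Also $P(Y>B)\le\min(1/2,C\delta)$ and $E\Xi\le C\beta$. Jensen's inequality, conditionally on $\{Y\le B\}$, gives $J_1\ge e^{-C\beta}$.

For $J_2$, take $t=c_3B$ with $c_3$ small, and let $c_2\le c_3/2$. Then
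$$E[e^{xW};\,W>B]\le e^{-(t-x)B}Ee^{tW}\le Ce^{-c_3B^2/4}.$$
If $c_2$ is small enough, $|L(x)|\le C\delta(1+x)^3\le c_3B^2/8$. Hence $J_2\le C\delta$, and $|\log(J_1+J_2)|\le C(\beta+\beta^2)$. ∎

### 6.4. Proof of Proposition 3.1

Put $\sigma^2=1+\delta x\le2$ and $\lambda=x(1-\sigma^{-2})\ge\delta x^2/2$. Let $W$ have density $p=a\phi e^V$, where $a$ is the normalizing constant and
$$V(w)=\mathbf 1(w>x)\bigl\{\tfrac12(w^2-x^2)(1-\sigma^{-2})-\log\sigma^2\bigr\}\ge\lambda(w-x)_+-\delta x.$$
With $\tau(w)=1+\delta x\mathbf 1(w>x)$, the function $\tau p$ is continuous and $(\tau p)'=-wp$. So $\tau(W)$ is a Stein kernel with the stated bound. Moreover,
$$P(W>x)=a\phi(x)\int_0^\infty e^{-xv-\sigma^2v^2/2}\,dv\le a\bar\Phi(x),$$
so $L(x)\le\log a$. For $t=x+s$ and $Z$ standard normal,
$$\psi(t)-tx+\frac{x^2}2\ge\log a-\delta x+\frac{s^2}2+\log Ee^{\lambda(Z+s)_+}.$$

We bound the last term in two ways. By Jensen's inequality it is at least $\lambda E[Z+s;\,Z>0]=\lambda s/2+\lambda/\sqrt{2\pi}$. It is also at least $\max(0,\lambda s+\lambda^2/2)\ge\lambda s/2+\lambda^2/4$. Average these bounds with weights $1/4$ and $3/4$, and minimize over $s$. Since $\delta x\le2\lambda/x\le\lambda/20$,
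$$\frac{x^2}2-\psi^*(x)-L(x)\ge\frac\lambda{4\sqrt{2\pi}}+\frac{\lambda^2}{16}-\frac\lambda{20}\ge\frac{\delta x^2+\delta^2x^4}{64}.$$
The other inequality is $\psi^*(x)\ge x^2-\psi(x)$. ∎

### 6.5. Proof of Proposition 4.1

Write $\Gamma=\Gamma(b)$. The variance formula (see Chen and Fang, 2015)
$$EW^2=\frac1{n-1}\sum_{i,j}(EX_{ij})^2+\frac1n\sum_{i,j}\operatorname{Var}X_{ij}$$
and Lyapunov's inequality give
$$\tfrac12\le nE\xi^2\le1,\qquad\Gamma\ge nE\xi^3\ge1/(3\sqrt n). \tag{6.6}$$
So $b\le3c\sqrt n$, and for small $c$ we have $n\ge12b^2$.

*The identity.* The couplings below are of the kind used by Bolthausen (1984) and Chen and Röllin (2010). Let $X'$ and $X''$ be independent copies of the array. Let $I_1,I_2,I_4$ be independent uniform indices. Given these, let $I_3$ be uniform on the indices other than $I_1$. All of them are independent of $\pi$ and of the arrays.

Put $\pi^\dagger=\pi\circ(I_1\,I_2)$ and
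$$\zeta=nX'_{I_1\pi(I_2)},\qquad W^\dagger=X'_{I_1\pi(I_2)}+\sum_{i\ne I_1}X_{i\pi^\dagger(i)}.$$
The pair $(\zeta,W^\dagger)$ has the law of $(nX_{I_1\pi(I_1)},W)$. Also $E(\zeta\mid\pi,X)=0$, because the rows are centered. Hence
$$E[Wf(W)]=E[\zeta\{f(W^\dagger)-f(W)\}].$$
Taking $f(w)=w$ shows that $D_0=\zeta(W^\dagger-W)$ has mean $1$.

Let $\pi''=\pi\circ(I_2\,I_3)\circ(I_1\,I_4)$ if $I_1\ne I_2$, and $\pi''=\pi\circ(I_1\,I_4)$ otherwise. Given $I_1,I_2,\pi(I_1),\pi(I_2)$, the permutation $\pi''$ is uniform. Let $W''$ be the sum along $\pi''$ of the array obtained from $X$ by using the entries of $X''$ on the block $\{I_1,I_2\}\times\{\pi(I_1),\pi(I_2)\}$. The variable $D_0$ depends only on these four indices, on $X'$ and on the entries of $X$ in this block. So $W''$ is independent of $D_0$. Therefore (2.1) holds with
$$\hat\mu=D_0\,\mathrm{Unif}(W^\dagger-W)+(1-D_0)\,\mathrm{Dir}(W''-W),\qquad D=1,\quad R=0.$$
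It remains to check (3.4).

*The bound on $F$.* Put
$$U=2\sum_{r,s=1}^4\bigl(|X_{I_r\pi(I_s)}|+|X'_{I_r\pi(I_s)}|+|X''_{I_r\pi(I_s)}|\bigr).$$
Each of the 48 terms has the law of $\xi$. The measure $\hat\mu$ is supported in $[-U,U]$, and its total variation is at most $1+nU^2$. So
$$F(y)\le E[1+nU^2;\ |W-y|\le U].$$

Let $\mathcal I=\{I_1,\dots,I_4\}$ and $\mathcal J=\pi(\mathcal I)$. Condition on the four indices, on $\pi$ restricted to $\mathcal I$, and on the entries of the three arrays in $\mathcal I\times\mathcal J$. This fixes $U$. Conditionally, $W$ is a copy of $W^{\mathcal I,\mathcal J}$ plus a constant of absolute value at most $U$. Let $Q=2U+T$, with $T$ as in Lemma 5.3. That lemma and (6.6) give
$$F(y)\le Ek(y-W)+Ce^{-n},\qquad k(s)=256\,E[1+nU^2;\ |s|\le Q].$$
Since $n\ge12b^2$, (3.1) and (6.6) give
$$e^{-n}\le Cn^{-1/2}e^{-6b^2}\le C\Gamma S(y).$$

Next, $Q$ is at most a sum of 204 terms. Each term either has the law of $\xi$ or is one of $t$, $t_{I_r}$, $s_{\pi(I_r)}$. For nondecreasing $g\ge0$, the definition of the quantiles shows that $g(t)$, $Eg(t_{I_r})$ and $Eg(s_{\pi(I_r)})$ are at most $Eg(\xi)/\kappa$. Hence $Eg(Q)\le CEg(204\xi)$. Using $Q\omega(Q)\le nQ^3\omega(Q)+n^{-1/2}\omega(n^{-1/2})$, we conclude that
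$$\int k\omega\le512\,E[(1+nQ^2)Q\omega(Q)]\le CnE[\xi^3\omega(204\xi)]+Cn^{-1/2}\le C\Gamma.$$
Thus (3.4) holds with $\varepsilon=Cb\Gamma$. ∎

## References

Bolthausen, E. (1984). An estimate of the remainder in a combinatorial central limit theorem. *Z. Wahrsch. Verw. Gebiete* **66** 379–386.

Chatterjee, S. (2007). Stein's method for concentration inequalities. *Probab. Theory Related Fields* **138** 305–321.

Chen, L. H. Y. and Fang, X. (2015). On the error bound in a combinatorial central limit theorem. *Bernoulli* **21** 335–359.

Chen, L. H. Y., Fang, X. and Shao, Q.-M. (2013). From Stein identities to moderate deviations. *Ann. Probab.* **41** 262–293.

Chen, L. H. Y. and Röllin, A. (2010). Stein couplings for normal approximation. arXiv:1003.6039.

Chen, L. H. Y. and Shao, Q.-M. (2004). Normal approximation under local dependence. *Ann. Probab.* **32** 1985–2028.

Cramér, H. (1938). Sur un nouveau théorème-limite de la théorie des probabilités. *Actualités Sci. Indust.* **736** 5–23.

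Eden, R. and Viens, F. (2010). General upper and lower tail estimates using Malliavin calculus and Stein's equations. arXiv:1007.0514.

Fang, X. and Koike, Y. (2023). From $p$-Wasserstein bounds to moderate deviations. *Electron. J. Probab.* **28**. arXiv:2205.13307.

Fang, X., Luo, L. and Shao, Q.-M. (2020). A refined Cramér-type moderate deviation for sums of local statistics. *Bernoulli* **26** 2319–2352.

Frolov, A. N. (2019). On large deviations for combinatorial sums. arXiv:1901.04244.

Goldstein, L. and Reinert, G. (1997). Stein's method and the zero bias transformation with application to simple random sampling. *Ann. Appl. Probab.* **7** 935–952.

Linnik, Yu. V. (1961). On the probability of large deviations for the sums of independent variables. *Proc. 4th Berkeley Sympos. Math. Statist. Probab.* **II** 289–306.

Liu, H.-L., Liu, S.-H. and Lu, D. (2026). Refined Cramér-type moderate deviations by Stein's method under dependence. arXiv:2610.29078.

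Liu, S.-H., Shao, Q.-M. and Xu, J. (2026). Cramér-type moderate deviation for double index permutation statistics. arXiv:2603.25459.

Liu, S.-H. and Zhang, Z.-S. (2023). Cramér-type moderate deviations under local dependence. *Ann. Appl. Probab.* **33**. arXiv:2112.10946.

Nourdin, I. and Peccati, G. (2012). *Normal Approximations with Malliavin Calculus*. Cambridge Univ. Press.

Nourdin, I. and Viens, F. (2009). Density formula and concentration inequalities with Malliavin calculus. *Electron. J. Probab.* **14** 2287–2309.

Petrov, V. V. (1975). *Sums of Independent Random Variables*. Springer.

Raič, M. (2007). CLT-related large deviation bounds based on Stein's method. *Adv. in Appl. Probab.* **39** 731–752.

Saulis, L. and Statulevičius, V. A. (1991). *Limit Theorems for Large Deviations*. Kluwer.

Shao, Q.-M. and Zhang, Z.-S. (2019). Berry–Esseen bounds of normal and nonnormal approximation for unbounded exchangeable pairs. *Ann. Probab.* **47** 61–108.

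Stein, C. (1986). *Approximate Computation of Expectations*. IMS, Hayward, CA.

Zhang, Z.-S. (2023). Cramér-type moderate deviation of normal approximation for unbounded exchangeable pairs. *Bernoulli* **29**. arXiv:1901.09526.
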